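\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\def\E{\mathbb E}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\cF{{\mathcal F}}
\def\cV{{\mathcal V}}
\def\bfB{\mathbf B}

\newtheorem{lem}{Lemma}
\newtheorem{Theo}{Theorem}

\begin{document}

\title[QML estimation of the EGARCH(1,1): short proofs]{Short proofs of consistency and asymptotic normality for QML estimation of the EGARCH(1,1) model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Wintenberger's theorems on the Quasi Maximum Likelihood Estimator (QMLE): its strong consistency on continuously invertible domains and, in the EGARCH(1,1) model, the strong consistency and asymptotic normality of the QMLE and of its stabilized version (SQMLE). The criterion is written as a function of the error made on the log-volatility, and away from the true parameter it is bounded from below only. Consistency comes from nested random sets, and asymptotic normality from one second moment bound on the truncated error. No Hessian matrix has to be controlled, and the assumption of geometric ergodicity is removed.
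\end{abstract}

\maketitle

\section{Introduction}

In the GARCH models of \cite{engle,bollerslev}, a rise and a fall in prices have the same effect on the volatility. Nelson's EGARCH(1,1) model \cite{nelson} distinguishes between them. It reads
\begin{equation}\label{model}
X_t=\sigma_tZ_t,\qquad h_t=\log\sigma_t^2,\qquad h_{t+1}=\alpha_0+\beta_0h_t+\gamma_0Z_t+\delta_0|Z_t|,
\end{equation}
where the $Z_t$ are iid with mean $0$ and variance $1$. We consider the stationary solution. The parameter $\theta_0$ belongs to a compact set $\Theta$ of points $\theta=(\alpha,\beta,\gamma,\delta)$ with $0\le\beta<1$ and $\delta\ge|\gamma|$, the region where the invertibility theory below applies.

Estimation is delicate because $h_t$ must be recovered from the observations by a nonlinear Stochastic Recurrence Equation (SRE), the filter
\begin{equation}\label{filter}
\hat g_{t+1}(\theta)=\phi_t(\hat g_t(\theta),\theta),\qquad \phi_t(x,\theta)=\alpha+\beta x+(\gamma X_t+\delta|X_t|)e^{-x/2}.
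\end{equation}
The initial value $\hat g_0$ is any deterministic continuous function on $\Theta$. Let $c(\theta)=\alpha/(1-\beta)$. On $[c(\theta),\infty)$, the map $\phi_t(\cdot,\theta)$ has the Lipschitz coefficient
\begin{equation}\label{Lambda}
\Lambda_t(\theta)=\max\big\{\beta,\ \tfrac12(\gamma X_t+\delta|X_t|)e^{-c(\theta)/2}-\beta\big\}.
\end{equation}
The invertibility condition of Straumann and Mikosch \cite{straumann,SM} is
$$
\mbox{INV}(\theta):\qquad \lambda(\theta):=\E\log\Lambda_0(\theta)<0 .
$$
The QMLE $\hat\theta_n$ is a measurable minimizer over $\Theta$ of the Gaussian criterion $\sum_{t=1}^n\{X_t^2e^{-\hat g_t(\theta)}+\hat g_t(\theta)\}$. The SQMLE $\hat\theta_n^S$ of \cite{W} minimizes the same criterion over
$$
\Theta_n^S=\Big\{\theta\in\Theta:\ \sum_{t=1}^n\log\Lambda_t(\theta)\le-\varepsilon\Big\},\qquad\varepsilon>0\mbox{ fixed}.
$$

The theory of \cite{straumann,SM} rests on Bougerol's theorem \cite{bougerol} applied in a space of continuous functions. For the EGARCH(1,1) model it gave asymptotic normality only when $\beta=0$. Wintenberger \cite{W}, following joint work with Cai \cite{WC}, localized this theory through the notion of continuous invertibility and treated general $\beta$. His proof of asymptotic normality differentiates the filter twice. It extends Bougerol's theorem, and a perturbation theorem of \cite{SM}, by means of a maximal inequality for mixing sequences, and then compares Hessian matrices path by path. Concerning consistency, the note \cite{note} warns that continuous invertibility without a rate may not always suffice. The later paper \cite{BGKW} requires an exponential rate, and it treats the stabilized estimator under a constraint that keeps $\lambda$ away from $0$.

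We reprove the estimation theorems of \cite{W} by a more direct route. In the numbering of the arXiv version of \cite{W}:
\begin{itemize}
\item Theorem \ref{th:gen} is the general consistency theorem \cite[Theorem 1]{W}. No rate is needed.
\item Theorem \ref{th:sc} is the strong consistency of the QMLE and of the SQMLE in \cite[Theorems 4 and 5]{W}. Points where $\lambda(\theta)=0$ are allowed in $\Theta$.
\item Theorem \ref{th:an} is the asymptotic normality \cite[Theorem 6]{W}, without geometric ergodicity. For the SQMLE, INV is assumed at $\theta_0$ only.
\end{itemize}
The almost sure (a.s.) convergence of the fitted volatility, also asserted in \cite[Theorems 3 and 4]{W}, is false in general. In Section \ref{sec:vf} we give a counterexample and prove convergence in probability for the EGARCH(1,1) model. We neither use nor discuss the abstract criterion \cite[Theorem 2]{W} or the assertion on non-invertible data in \cite[Theorem 5]{W}.

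The simplification comes from the fact that a minimizer is located by a lower bound on the criterion and an upper bound at a single point. Lower bounds survive truncation, so the large errors of the filter need no moments. It is enough to show that they are rare, which is done in Lemma \ref{lem:key}. Several ingredients are classical: infima over small balls \cite{wald}, backward iteration \cite{letac,bougerol}, pullback attractors \cite{CF}, and the comparison of a minimizer with that of a quadratic form \cite{pollard}. The localization in Lemma \ref{lem:loc} and the recursion for $G_t$ in Section \ref{sec:an} come from \cite{W}.

Section \ref{sec:pre} rewrites the criterion and the filter in terms of the error. Consistency is proved in Section \ref{sec:gen} for general models and in Section \ref{sec:eg} for the EGARCH(1,1) model. Section \ref{sec:an} derives asymptotic normality from two lemmas, which are proved in Section \ref{sec:pr}.

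\section{Preliminaries}\label{sec:pre}

Let $\cF_t=\sigma(Z_s,s\le t)$. We call a sequence \emph{predictable} if its term at time $t$ is a fixed measurable function of $(Z_{t-1},Z_{t-2},\ldots)$. Jointly with $(Z_t)$, such sequences are stationary and ergodic. We write $x^\pm=\max(\pm x,0)$, and $C$ denotes a deterministic constant that may change from line to line.

\subsection{General volatility models}
In a general model, $X_t=\sigma_tZ_t$ and the filter is still $\hat g_{t+1}(\theta)=\phi_t(\hat g_t(\theta),\theta)$. Now $\Theta$ is any compact parameter set containing $\theta_0$, $\mathcal K\subset\R$, and $\phi_t:\mathcal K\times\Theta\to\mathcal K$ is a continuous map determined by $X_t$. The fitted variance is $\ell(\hat g_t)$ for a link function $\ell>0$, and the criterion is $\sum_{t=1}^n\{X_t^2/\ell(\hat g_t)+\log\ell(\hat g_t)\}$. The EGARCH(1,1) model has $\ell=\exp$. We assume
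\begin{description}
\item[(ST)] $(\sigma_t)$ is predictable and $\E\log^+\sigma_0^2<\infty$.
\end{description}
Let $h_t=\log\sigma_t^2$, and let $\hat D_t(\theta)=\log\ell(\hat g_t(\theta))-h_t$ be the \emph{error}. Up to a term free of $\theta$, the criterion equals
$$
\hat L_n(\theta)=\sum_{t=1}^nf_t(\hat D_t(\theta)),\qquad f_t(x)=Z_t^2(e^{-x}-1)+x=(1-Z_t^2)x+Z_t^2\psi(x).
$$
Here $\psi(x)=e^{-x}-1+x$ is positive for $x\ne0$, and $\psi(x)\le x^2$ for $|x|\le1$.

\subsection{The EGARCH(1,1) filter near an invertible parameter}
For the model \eqref{model} we always assume that $Z_0$ is not concentrated on two points and that $\delta_0>0$. These are the identifiability conditions: if $\delta_0=0$, the volatility is constant and does not determine $(\alpha_0,\beta_0)$. Put
$$
u=\theta-\theta_0,\qquad U_t=(1,h_t,Z_t,|Z_t|)^T,\qquad W_t(\theta)=\gamma Z_t+\delta|Z_t|\ge0 .
$$
Since $h_t=c(\theta_0)+\sum_{k\ge1}\beta_0^{k-1}W_{t-k}(\theta_0)$, we have $h_t\ge c(\theta_0)$, and $h_t$ has every moment that $Z_0$ has. Subtracting \eqref{model} from \eqref{filter} shows that $\hat D_t$ solves
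\begin{equation}\label{err}
D_{t+1}=u\cdot U_t+F_t(D_t),\qquad F_t(x)=\beta x+W_t(\theta)(e^{-x/2}-1).
\end{equation}
Identifiability will be used in the form
\begin{equation}\label{id}
v\cdot U_0=0\mbox{ a.s.}\quad\Longrightarrow\quad v=0 .
\end{equation}
Indeed, by independence, $v_2h_0$ and $v_3Z_0+v_4|Z_0|$ are then both constant. As $Z_0$ takes both signs and at least three values, the second is constant only if $v_3=v_4=0$. For the same reason $W_0(\theta_0)$, and hence $h_0$, is not constant. Thus $v=0$.

Fix $b\in(0,1)$ and $A$ such that $\beta\le b$, $|c(\theta)|\le A$ and $|\hat g_0(\theta)|\le A$ on $\Theta$. We have
\begin{equation}\label{low}
\phi_t(x,\theta)-c(\theta)\ge\beta(x-c(\theta)).
\end{equation}
So $[a,\infty)$ is invariant under $\phi_t(\cdot,\theta)$ whenever $a\le c(\theta)$, and $\hat g_t(\theta)\ge c(\theta)-2Ab^t$.

Assume INV$(\theta_0)$. By monotone convergence there is $\epsilon>0$ such that
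$$
\bar\Lambda_t=\Lambda_t(\theta_0)+\epsilon\sigma_t(1+|Z_t|)\qquad\mbox{satisfies}\qquad\mu:=\E\log\bar\Lambda_0<0 .
$$
Write $\Pi_{t,k}=\bar\Lambda_{t-1}\cdots\bar\Lambda_{t-k}$. On $[a,\infty)$, the derivative of $\phi_t(\cdot,\theta)$ is bounded in absolute value by \eqref{Lambda} with $a$ in place of $c(\theta)$. As $(\theta,a)\to(\theta_0,c(\theta_0))$, this bound differs from $\Lambda_t(\theta_0)$ by $o(1)(1+|X_t|)$, with a deterministic $o(1)$. Since $\sigma_t$ is bounded below, we can fix $a<c(\theta_0)$ and $\eta\in(0,1)$ such that, on $\cV=\{\theta\in\Theta:|u|\le\eta\}$,
\begin{equation}\label{glob}
c(\theta)>a,\qquad\Lambda_t(\theta)\le\bar\Lambda_t,\qquad|F_t'(x)|\le\bar\Lambda_t\quad\mbox{for }x\ge a-h_t .
\end{equation}

\begin{lem}\label{lem:loc}
Under {\rm INV}$(\theta_0)$, equation \eqref{err} has a predictable solution $D_t(\theta)\ge a-h_t$ that is continuous on $\cV$ and vanishes at $\theta_0$. Almost surely, $\sup_\cV|\hat D_t-D_t|\to0$, the series $\sum_{t\ge1}\{f_t(\hat D_t)-f_t(D_t)\}$ converges uniformly on $\cV$, and $\cV\subset\Theta_n^S$ for large $n$.
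\end{lem}

\begin{proof}
Let $D_t^{(k)}$ be the value at time $t$ of the solution of \eqref{err} started from $0$ at time $t-k$. By invariance of $[a,\infty)$ we have $D_t^{(k)}\ge a-h_t$, so \eqref{glob} gives $|D_t^{(k+1)}-D_t^{(k)}|\le\Pi_{t,k}|U_{t-k-1}|$. By the ergodic theorem, $\Pi_{t,k}$ decays exponentially in $k$ and $|U_{t-k-1}|=o(k)$. Hence $D_t^{(k)}$ converges uniformly on $\cV$, and its limit is the required $D_t$.

For large $t$ we also have $\hat D_t\ge a-h_t$ on $\cV$, so $\sup_\cV|\hat D_t-D_t|$ decays exponentially by \eqref{glob}. The series converges because $|f_t'|\le1+X_t^2e^{-a}=e^{o(t)}$ on $[a-h_t,\infty)$. The last claim holds because $\sum_{t=1}^n\log\bar\Lambda_t\to-\infty$.
\end{proof}

\section{Strong consistency on continuously invertible domains}\label{sec:gen}

\subsection{A lower bound on the criterion}
Given $\theta\in\Theta$, let $B_k=\{\theta'\in\Theta:|\theta'-\theta|\le1/k\}$. Say that $\theta$ is \emph{rejected} if, for some $k$,
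$$
\liminf_{n\to\infty}\ n^{-1}\inf_{B_k}\hat L_n>0\qquad\mbox{a.s.}
$$
Suppose that $\hat L_n(\theta_0)=o(n)$ a.s. and that every $\theta\ne\theta_0$ is rejected. For each $\rho>0$, finitely many of the corresponding balls cover $\{\theta\in\Theta:|\theta-\theta_0|\ge\rho\}$, and $\hat\theta_n$ eventually avoids them all. Hence $\hat\theta_n\to\theta_0$ a.s.

\begin{lem}\label{lem:wald}
For each $k\ge1$, let $(I_t^k)_t$ be a predictable sequence of compact subsets of $\R$ such that a.s. $\hat D_t(B_k)\subset I_t^k$ for large $t$. Suppose that $\E(\min I_0^1)^-<\infty$ and that $I_0^k$ decreases to a single point $d$, with $\P(d\ne0)>0$. Then $\theta$ is rejected.
\end{lem}

\begin{proof}
The variables $\min_{I_0^k}f_0$ are at least $\min I_0^1-Z_0^2$ and increase to $f_0(d)$. As $d$ is independent of $Z_0$, we have $\E f_0(d)=\E\psi(d)\in(0,\infty]$. By monotone convergence, $\E\min_{I_0^k}f_0>0$ for some $k$. Apply the ergodic theorem to $(\min_{I_t^k}f_t)_t$.
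\end{proof}

\subsection{The general theorem}
Following \cite{W}, a model is \emph{continuously invertible} on $\Theta$ if the SRE of the filter has a solution $(g_t)$, jointly stationary with $(X_t)$, such that $\sup_\Theta|\hat g_t-g_t|\to0$ a.s. Consider the assumptions
\begin{description}
\item[(LB)] $\log\ell$ is Lipschitz and bounded below on $\mathcal K$.
\item[(ID)] For $\theta\in\Theta$, $\ell(g_0(\theta))=\sigma_0^2$ a.s. if and only if $\theta=\theta_0$.
\end{description}

\begin{Theo}\label{th:gen}
If the model is continuously invertible on the compact set $\Theta\ni\theta_0$ and satisfies {\bf (ST)}, {\bf (LB)} and {\bf (ID)}, then $\hat\theta_n\to\theta_0$ a.s.
\end{Theo}

\begin{proof}
By stationarity, $g_0$ is the uniform limit in probability of the filters started from $\hat g_0$ at time $-t$. So $g_t$ is continuous and predictable, and so is $D_t=\log\ell(g_t)-h_t$. By {\bf (LB)}, $\sup_\Theta|\hat D_t-D_t|\to0$ a.s. and $D_t\ge-C-h_t^+$. For $\theta\ne\theta_0$, Lemma \ref{lem:wald} therefore applies to
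$$
I_t^k=D_t(B_k)+[-1/k,1/k].
$$
At $\theta_0$ we have $\hat D_t\to0$. Since $|f_t(x)|\le(1+2Z_t^2)|x|$ for $|x|\le1$, it follows that $\hat L_n(\theta_0)=o(n)$ a.s.
\end{proof}

\section{Strong consistency of the QMLE and SQMLE in the EGARCH(1,1) model}\label{sec:eg}

\subsection{Estimation of the parameter}

\begin{Theo}\label{th:sc}
In the EGARCH(1,1) model, assume $\theta_0\in\Theta$ and {\rm INV}$(\theta_0)$. Then $\hat\theta_n^S\to\theta_0$ a.s. If moreover $\lambda\le0$ on $\Theta$, in particular if {\rm INV}$(\theta)$ holds for all $\theta\in\Theta$, then $\hat\theta_n\to\theta_0$ a.s.
\end{Theo}

\begin{proof}
By Lemma \ref{lem:loc}, $\hat L_n(\theta_0)$ converges and $\theta_0\in\Theta_n^S$ for large $n$. Fix $\theta\ne\theta_0$. By the covering argument of Section \ref{sec:gen}, it suffices to prove the following two claims.

\smallskip
\emph{If $\lambda(\theta)\le0$, then $\theta$ is rejected.} Let
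$$
J_t=\Big[-A,\ C\sum_{j\ge0}b^j(1+|X_{t-1-j}|)\Big].
$$
The series converges because $\E\log^+|X_0|<\infty$. For $C$ large, $\hat g_0(\theta')\in J_0$ and $\phi_t(J_t,\theta')\subset J_{t+1}$ for all $\theta'\in\Theta$. Let $J_t^k$ be the set of values reached at time $t$ by the filters with parameter in $B_k$ started in $J_{t-k}$ at time $t-k$. These sets are compact, predictable and decreasing in $k$, and $\hat g_t(B_k)\subset J_t^k$ for $t\ge k$.

Put $J_t^\infty=\bigcap_kJ_t^k$. By compactness, $J_{t+1}^\infty\subset\phi_t(J_t^\infty,\theta)$. Iterating this inclusion and using \eqref{low} gives $J_t^\infty\subset[c(\theta),\infty)$. The diameter $\Delta_t$ of $J_t^\infty$ thus satisfies
$$
\Delta_{t+1}\le\Lambda_t(\theta)\Delta_t .
$$
The inequality is strict when $\Delta_t>0$ and $W_t(\theta)>0$, for then $|\partial_x\phi_t(x,\theta)|<\Lambda_t(\theta)$ at every $x>c(\theta)$.

As $\Delta_t=0$ implies $\Delta_{t+1}=0$, ergodicity gives $\P(\Delta_0>0)\in\{0,1\}$. Suppose this probability is $1$. Then $\E\log(\Delta_1/\Delta_0)<0$. This is clear if $\lambda(\theta)<0$. If $\lambda(\theta)=0$, it follows from strictness, since $W_0(\theta)=0$ a.s. would give $\lambda(\theta)=\log\beta<0$. The ergodic theorem now yields $\Delta_t\to0$ a.s., which contradicts stationarity.

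So $J_t^\infty$ is a single point $g_t$, and $g_t-h_t$ solves \eqref{err}. This solution is not a.s. zero, by \eqref{id}. Lemma \ref{lem:wald} applies to $I_t^k=J_t^k-h_t$.

\smallskip
\emph{If $\lambda(\theta)>0$, then some $B_k$ is a.s. disjoint from $\Theta_n^S$ for large $n$.} By monotone convergence and the ergodic theorem, it is enough to bound $\log\Lambda_0$ from below near $\theta$ by an integrable variable. If $\beta>0$, a constant will do. If $\beta=0$, the finiteness of $\lambda(\theta)$ forces $\delta>|\gamma|$ and $\E|\log|X_0||<\infty$. The inequality $\max(y,x-y)\ge x/2$ then gives $\log\Lambda_0\ge\log|X_0|-C$ near $\theta$.
\end{proof}

\subsection{Volatility forecasting}\label{sec:vf}
This subsection is not used later. Let $\hat\sigma_n^2=\exp\hat g_n(\hat\theta_n)$. Under the assumptions of Theorem \ref{th:sc}, $\hat\sigma_n^2-\sigma_n^2\to0$ in probability, and likewise for the SQMLE. Indeed, for each small $\rho>0$, Lemma \ref{lem:loc} gives
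$$
|\log(\hat\sigma_n^2/\sigma_n^2)|\le o(1)+\sup_{|u|\le\rho}|D_n(\theta)|\qquad\mbox{a.s.}
$$
The laws of the supremum and of $\sigma_n^2$ do not depend on $n$, and the supremum tends to $0$ with $\rho$.

Almost sure convergence can fail. Let $Z_0$ have a standardized Student law. Take $\Theta=\{(s,0,0,\delta_0e^{s/2}):|s|\le1\}$, with true value $s=0$, and $\hat g_0(\theta)=\alpha$. Then $\Lambda_t=\delta_0|X_t|/2$ on $\Theta$, so INV holds throughout if $\delta_0$ is small. Moreover $\hat g_t(\theta)=s+\hat g_t(\theta_0)$. For large $n$ the minimizer is interior, and it is given by $e^{s}=n^{-1}\sum_{t=1}^nX_t^2e^{-\hat g_t(\theta_0)}$. Hence
$$
\hat\sigma_n^2-\sigma_n^2=A_n+\sigma_n^2Z_n^2/n,\qquad\mbox{with $A_n$ $\cF_{n-1}$-measurable.}
$$
As $\E e^{\delta_0|Z_0|}=\infty$, a.s. $\sigma_n^2=e^{\delta_0|Z_{n-1}|}\ge n$ infinitely often. Choose $\kappa>0$ such that $\P(|Z_0^2-y|>\kappa)\ge1/2$ for all $y$. On $\{\sigma_n^2\ge n\}$, the event $\{|A_n+\sigma_n^2Z_n^2/n|>\kappa\}$ has probability at least $1/2$ given $\cF_{n-1}$. By L\'evy's conditional Borel--Cantelli lemma, a.s. $|\hat\sigma_n^2-\sigma_n^2|>\kappa$ infinitely often.

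\section{Asymptotic normality in the EGARCH(1,1) model}\label{sec:an}

Let $V_t(\theta)=\beta-W_t(\theta)/2$ and $V_t=V_t(\theta_0)$. The moment assumption of \cite{W} is
\begin{description}
\item[(MM)] $\E Z_0^4<\infty$ and $\E V_0^2<1$.
\end{description}
Linearizing \eqref{err} leads to the SRE $G_{t+1}=U_t+V_tG_t$. Its predictable solution
$$
G_t=\sum_{k\ge1}V_{t-1}\cdots V_{t-k+1}U_{t-k}
$$
is square integrable, by {\bf (MM)}, independence and Minkowski's inequality. The matrix $\bfB=\E[G_0G_0^T]$ is positive definite by \eqref{id}, because $v\cdot G_0=0$ a.s. implies $v\cdot U_0=0$ a.s. Also $\E Z_0^4>1$, as $Z_0$ is not concentrated on two points.

\begin{Theo}\label{th:an}
Assume that $\theta_0$ is interior to $\Theta$ and that {\rm INV}$(\theta_0)$ and {\bf (MM)} hold. Then
$$
\sqrt n(\hat\theta_n^S-\theta_0)\xrightarrow{d}\mathcal N\big(0,(\E Z_0^4-1)\bfB^{-1}\big),
$$
and the limiting covariance matrix is invertible. If $\lambda\le0$ on $\Theta$, the same holds for $\hat\theta_n$.
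\end{Theo}

We use two lemmas, both under the assumptions of the theorem. The first is the main estimate.

\begin{lem}\label{lem:key}
If $\eta$ is small enough, there is a predictable sequence $(M_t)$ such that $\E M_0^2<\infty$ and $|\min(D_t(\theta),1)|\le M_t|u|$ for all $|u|\le\eta$.
\end{lem}

The second is a one-sided expansion of the criterion. Let $S_n=\sum_{t=1}^n(1-Z_t^2)G_t$.

\begin{lem}\label{lem:quad}
For any random vectors $u_n\to0$ in probability,
$$
\hat L_n(\theta_0+u_n)-\hat L_n(\theta_0)\ge u_n\cdot S_n+\frac n2u_n^T\bfB u_n+o_\P(1+n|u_n|^2).
$$
Equality holds if $u_n=O_\P(n^{-1/2})$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:an}]
Let $\hat u_n$ be either estimator minus $\theta_0$, so that $\hat u_n\to0$ by Theorem \ref{th:sc}. Let $u_n^*=-n^{-1}\bfB^{-1}S_n$. The increments of $S_n$ are stationary, ergodic, square integrable martingale differences. By the central limit theorem for such sequences \cite{billingsley}, $n^{-1/2}S_n\xrightarrow{d}\mathcal N(0,(\E Z_0^4-1)\bfB)$. So $\sqrt n\,u_n^*$ has the announced limit.

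With probability tending to one, $\theta_0+u_n^*\in\cV\subset\Theta_n^S$, and then $\hat L_n(\theta_0+\hat u_n)\le\hat L_n(\theta_0+u_n^*)$. Apply Lemma \ref{lem:quad} to both sides and complete the square:
$$
\frac n2(\hat u_n-u_n^*)^T\bfB(\hat u_n-u_n^*)\le o_\P(1+n|\hat u_n|^2)=o_\P(1+n|\hat u_n-u_n^*|^2).
$$
As $\bfB$ is positive definite, $\sqrt n(\hat u_n-u_n^*)\to0$ in probability.
\end{proof}

\section{Proofs of the technical lemmas}\label{sec:pr}

We omit the argument $\theta$ and write $\bar D_t$ for the projection of $D_t$ on $[-1,1]$.

\subsection{Proof of Lemma \ref{lem:key}}
Choose $\epsilon'>0$ such that $\bar V_t=|V_t|+\epsilon'(1+|Z_t|)$ satisfies $q:=\E\bar V_0^2<1$. Decrease $\eta$ so that the ball $|u|\le\eta$ lies in $\Theta$ and
\begin{equation}\label{loc}
|F_t(x)|\le\bar V_t|x|\qquad\mbox{for }|x|\le\eta,\ |u|\le\eta .
\end{equation}
The coefficient $\bar V_t$ has two moments but is valid only near $0$. The coefficient $\bar\Lambda_t$ in \eqref{glob} is valid on the whole state space but may have only logarithmic moments. We use $\bar\Lambda_t$ only for the part of the error that escapes \eqref{loc}.

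Let $N_t=\sum_{k\ge1}\bar V_{t-1}\cdots\bar V_{t-k+1}|U_{t-k}|$, so that $N_{t+1}=|U_t|+\bar V_tN_t$. We first check that
\begin{equation}\label{mom}
\E[N_0^2(1+|h_0|)]<\infty .
\end{equation}
We have $1+|h_0|\le C(1+|h_{-k}|+|Z_{-k}|+\cdots+|Z_{-1}|)$. Independence and $\E|Z_0|^3<\infty$ then give
$$
\E\big[\bar V_{-1}^2\cdots\bar V_{-k+1}^2|U_{-k}|^2(1+|h_0|)\big]\le Ckq^k ,
$$
and \eqref{mom} follows from Minkowski's inequality.

\smallskip
\emph{Step 1: the excess over the linear bound.} Put
$$
e_t=(|D_t|-|u|N_t)^+,\qquad s_t=|u|N_t\,\mathbf 1\{|u|N_t>\eta\}.
$$
If $|u|N_t\le\eta$, let $x$ be the projection of $D_t$ on $[-|u|N_t,|u|N_t]$. Otherwise let $x=0$. In both cases $x$ lies between $0$ and $D_t$, $|x|\le\min(\eta,|u|N_t)$ and $|D_t-x|\le e_t+s_t$. By \eqref{err}, \eqref{loc} and \eqref{glob},
$$
|D_{t+1}|\le|u||U_t|+\bar V_t|x|+\bar\Lambda_t|D_t-x|\le|u|N_{t+1}+\bar\Lambda_t(e_t+s_t).
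$$
Thus $e_{t+1}\le\bar\Lambda_t(e_t+s_t)$. The same inequality holds for the solutions started from $0$ in the proof of Lemma \ref{lem:loc}, whose initial excess is zero. Iterating and passing to the limit gives $e_t\le\sum_{k\ge1}\Pi_{t,k}s_{t-k}$.

For every $\Pi\ge0$ we have $\min(1,\Pi s_t)\le(|u|N_t/\eta)^2\min(1,\Pi)$, because $s_t=0$ unless $|u|N_t/\eta>1$. Therefore
$$
\min(e_t,1)\le\eta^{-2}|u|^2T_t,\qquad\mbox{where }T_t=\sum_{k\ge1}N_{t-k}^2\min(1,\Pi_{t,k}).
$$
Since $|\bar D_t|\le|u|N_t+\sqrt{\min(e_t,1)}$, we obtain
$$
|\bar D_t|\le M_t'|u|,\qquad\mbox{where }M_t'=N_t+\eta^{-1}\sqrt{T_t}.
$$

\smallskip
\emph{Step 2: $T_0$ is integrable.} Put $Y_k=\sum_{t=0}^{k-1}\log\bar\Lambda_t$. By stationarity, $\E T_0=\sum_{k\ge1}\E[N_0^2\min(1,e^{Y_k})]$. In view of \eqref{mom}, it suffices to show that
\begin{equation}\label{ret}
\sum_{k\ge1}\E[\min(1,e^{Y_k})\mid\cF_{-1}]\le C(1+|h_0|).
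\end{equation}
As a function of $(Z_t,h_t)$, $\bar\Lambda_t$ is locally Lipschitz, and its partial derivatives are bounded by $C\sigma_t(1+|Z_t|)\le C\bar\Lambda_t/\epsilon$. So $\log\bar\Lambda_t$ is a Lipschitz function of $(Z_t,h_t)$. Since $\beta_0<1$ in \eqref{model}, $Y_k$ is a function of the independent variables $h_0,Z_0,\ldots,Z_{k-1}$ that is Lipschitz in each of them, with a constant independent of $k$.

This has two consequences. First, $\E[Y_k\mid\cF_{-1}]\le k\mu+C(1+|h_0|)$. Second, the martingale differences $d_j=\E[Y_k\mid\cF_j]-\E[Y_k\mid\cF_{j-1}]$, $0\le j<k$, satisfy $|d_j|\le C(1+|Z_j|)$. Burkholder's inequality $\E(\sum d_j)^4\le C\,\E(\sum d_j^2)^2$ \cite{burkholder}, applied conditionally on $\cF_{-1}$, gives
$$
\E\big[(Y_k-\E[Y_k\mid\cF_{-1}])^4\mid\cF_{-1}\big]\le Ck^2 .
$$
For $k\ge C(1+|h_0|)$ with $C$ large, the conditional mean of $Y_k$ is at most $2k\mu/3$. Markov's inequality then yields $\P(Y_k>k\mu/3\mid\cF_{-1})\le Ck^{-2}$, so the $k$th term of \eqref{ret} is at most $e^{k\mu/3}+Ck^{-2}$. The earlier terms are at most $1$. This proves \eqref{ret}, and $M_0'$ is square integrable.

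\smallskip
\emph{Step 3: the negative part.} From \eqref{err} and $0\le W_t(\theta)\le C|Z_t|$,
$$
D_{t+1}^-\le bD_t^-+C|Z_t||\bar D_t|+|u||U_t| .
$$
We may iterate, since $b^kD_{t-k}^-\le b^k(h_{t-k}-a)\to0$. The lemma follows with
$$
M_t=M_t'+\sum_{k\ge1}b^{k-1}\big(C|Z_{t-k}|M_{t-k}'+|U_{t-k}|\big),
$$
which is square integrable because $Z_t$ and $M_t'$ are independent.\qed

\subsection{Proof of Lemma \ref{lem:quad}}

\emph{Step 1: expansion of the truncated error.} Let $r_t=\bar D_{t+1}-V_t\bar D_t-u\cdot U_t$. If $|D_t|\le1$, then \eqref{err} reads
\begin{equation}\label{rem}
r_t=(V_t(\theta)-V_t)D_t+W_t(\theta)\psi(D_t/2)+(\bar D_{t+1}-D_{t+1}),
\end{equation}
and $|\bar D_{t+1}-D_{t+1}|\le D_{t+1}^2\le2|u|^2|U_t|^2+C(1+Z_t^2)D_t^2$. If $|D_t|>1$, then $\bar D_t^2=1$ and $|r_t|\le1+|V_t|+|u||U_t|$. In both cases, by Lemma \ref{lem:key},
$$
|r_t|\le C(1+Z_t^2)(|u|^2+\bar D_t^2)+C|u|^2|U_t|^2\le K_t|u|^2,
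$$
where $K_t=C\{(1+Z_t^2)(1+M_t^2)+|U_t|^2\}$ is integrable and $\cF_t$-measurable. As $\bar D_t$ is bounded and $\E|V_0|<1$, iteration gives
\begin{equation}\label{ser}
\bar D_t-u\cdot G_t=\sum_{k\ge1}V_{t-1}\cdots V_{t-k+1}r_{t-k},\qquad|\bar D_t-u\cdot G_t|\le K_t'|u|^2,
\end{equation}
where $K_t'=\sum_{k\ge1}|V_{t-1}\cdots V_{t-k+1}|K_{t-k}$ is predictable and integrable.

Fix a sample point and a time $t$, and let $u\to0$. Eventually $D_t=\bar D_t=u\cdot G_t+O(|u|^2)$ and $D_{t+1}=\bar D_{t+1}$, so \eqref{rem} becomes
$$
r_t=(V_t(\theta)-V_t)\,u\cdot G_t+\tfrac18W_t(\theta_0)(u\cdot G_t)^2+o(|u|^2).
$$
Since $V_t(\theta)-V_t$ is linear in $u$, the leading part is a quadratic form in $u$. Dominated convergence in the series \eqref{ser} now gives
$$
\bar D_t=u\cdot G_t+H_t(u)+o(|u|^2),
$$
where $H_t$ is a predictable quadratic form with $|H_t(u)|\le K_t'|u|^2$.

\smallskip
\emph{Step 2: expansion of one term of the criterion.} The quadratic form
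$$
Q_t(u)=(1-Z_t^2)H_t(u)+\tfrac12Z_t^2(u\cdot G_t)^2
$$
has integrable coefficients, and $\E Q_t(u)=\frac12u^T\bfB u$. Let $\kappa_t(\rho)$ be the supremum over $0<|u|\le\rho$ of
$$
|u|^{-2}\Big\{\big|f_t(\bar D_t)-(1-Z_t^2)\,u\cdot G_t-Q_t(u)\big|+\big(f_t(\bar D_t)-f_t(D_t)\big)^+\Big\}.
$$
By Step 1 and the identity $f_t(x)=(1-Z_t^2)x+Z_t^2\psi(x)$, we have $\kappa_t(\rho)\to0$ a.s. as $\rho\to0$.

To dominate $\kappa_t$, note that $f_t(1)-f_t(x)\le Z_t^2$ for $x>1$ and $f_t(-1)-f_t(x)\le x^2$ for $x<-1$. Hence
$$
f_t(\bar D_t)-f_t(D_t)\le(1+Z_t^2)\min(D_t,1)^2\le(1+Z_t^2)M_t^2|u|^2 .
$$
Together with \eqref{ser} and $\psi(\bar D_t)\le\bar D_t^2$, this yields
$$
\kappa_t(\rho)\le C(1+Z_t^2)(K_t'+M_t^2+|G_t|^2).
$$
The right side is integrable, as its last factor is independent of $Z_t$. Thus $\E\kappa_0(\rho)\to0$ as $\rho\to0$.

\smallskip
\emph{Step 3: summation.} Since $\kappa_t$ is nondecreasing in $\rho$, Markov's inequality gives $n^{-1}\sum_{t=1}^n\kappa_t(|u_n|)\to0$ in probability. Applying the ergodic theorem to the coefficients of $Q_t$, we obtain, at $\theta=\theta_0+u_n$,
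$$
\sum_{t=1}^nf_t(D_t)\ge\sum_{t=1}^nf_t(\bar D_t)+o_\P(n|u_n|^2)=u_n\cdot S_n+\frac n2u_n^T\bfB u_n+o_\P(n|u_n|^2).
$$
Square integrability implies $\max_{t\le n}M_t=o_\P(\sqrt n)$. If $u_n=O_\P(n^{-1/2})$, then with probability tending to one $D_t=\bar D_t$ for all $1\le t\le n$, and the two sums coincide.

It remains to account for the initial value. By Lemma \ref{lem:loc}, $\Gamma_n=\hat L_n-\sum_{t=1}^nf_t(D_t)$ converges a.s., uniformly on $\cV$, to a continuous function. Moreover $\Gamma_n(\theta_0)=\hat L_n(\theta_0)$. Therefore $\Gamma_n(\theta_0+u_n)=\hat L_n(\theta_0)+o_\P(1)$, which completes the proof.\qed

\end{document}
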